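\documentclass[twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EeV}{{\rm EeV}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\uE}{{\rm km^2\,sr\,yr}}
\newcommand{\uJ}{{\rm km^{-2}\,sr^{-1}\,yr^{-1}}}

\begin{document}

\title{Cornering super-heavy dark matter with three Auger null results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The published data of the Pierre Auger Observatory contain
three empty windows. There is no surface-detector photon candidate above
40~EeV, no hybrid photon candidate above 3~EeV, and no event of any kind
above 166~EeV in the 2004--2020 sample. Hadronic decays of super-heavy
dark matter (SHDM) would populate all three at comparable rates. We merge
them into one test that needs no background model, counts nucleons as
well as photons, and allows for the low energy that the surface detector
assigns to photons. For $10^{14}\alt M_X/\GeV\alt10^{16}$, with the halo
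and a power-law form of the spectrum used by Alcantara, Anchordoqui and
Soriano, we find
$\tau_X>8.5\times10^{22}\,(M_X/10^{16}~\GeV)^{-0.1}$~yr at 95\% C.L. This
is 2.8 times the limit of those authors and 2.4 times the limit given by
the best present photon bound for the same inputs. The gain is independent
of the flux normalization and stays above 1.7 for a broad class of curved
spectra. We also work out the signal that remains available to POEMMA.
\end{abstract}
\maketitle

\section{Introduction}

The particle that makes up the dark matter (DM) is still unidentified,
and the lack of any signal at the weak scale has renewed interest in much
heavier candidates. Super-heavy $X$-particles can be created
gravitationally as inflation ends~\cite{CKR,KT}. If they decay into
quarks, the Galactic halo shines in photons and nucleons of extreme
energy~\cite{BKV,KR}. Ultrahigh-energy cosmic ray (UHECR) observatories
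can then probe lifetimes $\tau_X$ that exceed the age of the universe by
twelve orders of magnitude.

Alcantara, Anchordoqui and Soriano (AAS)~\cite{AAS} used the absence of
Auger events above $10^{11.3}$~GeV to improve the limit of~\cite{KK} for
$10^{14}\alt M_X/\GeV\alt10^{16}$. Their numbers give
$\tau_X\agt3\times10^{22}$~yr at the top of this range. They assumed that
the surface detector responds to photons as it does to nuclei, and
suggested that the nucleons from the decay could make up for a weaker
photon response.

Dedicated photon searches have since caught
up~\cite{Chianese21,AugerPRL,AugerPRD}. The strongest prompt-emission
limit we know of is that of Das, Murase and Fujii~\cite{DMF}, based on the
Auger bounds of~\cite{SD}. For $X\to b\bar b$ it is $4\times10^{30}$~s at
$10^{13}$~GeV, about $3\times10^{30}$~s at $10^{13.8}$~GeV, and about
$10^{30}$~s at $10^{15}$~GeV. A recent reanalysis finds weaker
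limits~\cite{Chianese26}. Munbodh and Profumo~\cite{MP} obtained separate
limits from the synchrotron radiation of the decay electrons, an emission
considered earlier by Blasi~\cite{Blasi}.

These limits come from confronting the model with one data set at a time.
That procedure discards much of the signal, because the decay spectrum
carries nearly equal energy per decade and several searches have nearly
equal sensitivity to it. In this article we add the signals expected in
three Auger windows that contain no events, and prove that the resulting
test has the stated confidence level. The closest precedent is the work of
Kalashev, Rubtsov and Troitsky~\cite{KRT}, who fitted UHECR spectra with
both photons and protons from SHDM and imposed the photon bounds as
separate cuts. We take the detector response to photons from them. All
our numbers follow from published inputs by the formulae given below.

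\section{Joint limit on the SHDM lifetime}

We begin with the data. Exposures are in $\uE$, integral fluxes are in
$\uJ$, and all limits are at 95\% C.L.

{\it (i)}~The surface-detector photon search, at zenith angles
$30^\circ$--$60^\circ$, found one candidate above 20~EeV and none above
$E_1=40$~EeV~\cite{SD}. The resulting bounds are
\begin{align}
J_\gamma(>20~\EeV)&<3.12\times10^{-4},\nonumber\\
J_\gamma(>40~\EeV)&<1.72\times10^{-4}.
\label{old}
\end{align}
They are the most restrictive photon bounds in our mass range, and they
are the standard against which we measure our gain. They rest on the
background-free Feldman--Cousins counts 5.14 and 3.09~\cite{FC}. The
effective exposure above $E_1$ is therefore
${\cal E}_1=3.09/(1.72\times10^{-4})=1.80\times10^4$.

{\it (ii)}~The hybrid photon search covers 1--30~EeV. Above 3~EeV it found
no candidate, and the Collaboration describes the expected background there
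as negligible~\cite{Hyb}. Its flux limits above 3 and 10~EeV are 0.0035 and
0.0021. Its exposure rises from 420.7 at a threshold of 1~EeV to 1245.9 at
10~EeV~\cite{Review}. The 10~EeV numbers correspond to a limit of 2.6 events
in an empty window, from which we infer an exposure $2.6/0.0035\simeq740$
above 3~EeV. We use ${\cal E}_2=700$, which allows 5\% for absorption on
the microwave background within the halo.

{\it (iii)}~The all-particle sample of 2004--2020 has an exposure
${\cal E}_3=1.22\times10^5$, of which ${\cal E}_v=9.57\times10^4$ is at
zenith angles below $60^\circ$. Its most energetic event has
$E_3=166$~EeV~\cite{Arrival,Catalog}.

The edge $E_3$ is set by the data, so we must first show that it can be
used without a statistical penalty. Signal showers form a Poisson process,
to which an arbitrary background may be added. Let $W$ be the union of the
two photon-candidate windows, regarded as fixed. Let $V(E)$ be the
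all-particle window with reconstructed energy above $E$. For given
$(M_X,\tau_X)$, let $\mu(E)$ be the expected number of signal showers in
$W\cup V(E)$, a continuous and nonincreasing function. Define $T=0$ if $W$
contains an event. Otherwise define $T=\mu(E_{\max})$, where $E_{\max}$ is
the largest reconstructed energy in the all-particle sample. Then, for any
$c>0$ and any background,
\begin{equation}
{\rm Prob}\,(T>c)\leq e^{-c}.
\label{cover}
\end{equation}
There are three cases. If $\mu(0)\leq c$, then $T>c$ is impossible. If
$\mu(\infty)\geq c$, then $T>c$ requires that $W$ contain no signal shower,
which has probability $e^{-\mu(\infty)}\leq e^{-c}$. In the remaining case
there is an $E_c$ with $\mu(E_c)=c$. Now $T>c$ implies that $W$ is empty and
$E_{\max}<E_c$. Hence $W\cup V(E_c)$ contains no signal shower, which has
probability $e^{-c}$. This proves (\ref{cover}).

The argument is a one-ended version of the gap method of
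Yellin~\cite{Yellin}. Only one gap is examined, so there is no trials
factor. With the observed $E_{\max}=E_3$, our limit is
\begin{equation}
\mu(E_3)\leq\ln20=2.996.
\label{test}
\end{equation}
It remains valid if $\mu$ is underestimated.

The integral flux of species $a=\gamma,N$ from the halo is
\begin{equation}
J_a(>E)=\frac{\bar D}{4\pi M_X\tau_X}\,N_a(>E),
\label{flux}
\end{equation}
where the label $N$ includes nucleons and antinucleons. Two factors enter.
\begin{itemize}
\item The astrophysical factor $\bar D$ is the DM column density averaged
over the exposure. It is nearly the same for all three samples. To see
this, expand the column as $\sum_\ell D_\ell P_\ell(\cos\theta)$, with
$\theta$ the angle from the Galactic center. Averaging over azimuth and
sidereal time with the addition theorem gives
\begin{equation}
\bar D=\sum_\ell D_\ell\,P_\ell(\sin\lambda)\,P_\ell(\sin\delta)\,
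\langle P_\ell(\cos\vartheta)\rangle .
\end{equation}
Here $\lambda=-35.2^\circ$ is the latitude, $\delta=-28.9^\circ$ is the
declination of the Galactic center, and $\vartheta$ is the zenith angle.
The dipole term is $0.28\,D_1\langle\cos\vartheta\rangle$. For the three
samples, geometric acceptance gives
$\langle\cos\vartheta\rangle=0.70$, 0.78 and 0.69. The quadrupole drops out
because $P_2(\sin\lambda)=-0.002$. We neglect the remaining differences,
which are of a few percent for standard halos ($D_1\sim D_0$). We also
neglect the few-degree deflection of protons above $E_3$.

\item The particle physics factor $N_a(>E)$ is the number of particles
above $E$ per decay. At small $x=2E/M_X$, QCD evolution gives
$N_a(>E)\propto x^{-p}$ with $p\simeq0.9$, and a photon-to-nucleon ratio
$\gamma/N$ between 2 and 3~\cite{ABK,AAS}. Our benchmark is $p=0.9$ and
$\gamma/N=2.5$. We relax the power law below.
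\end{itemize}

The all-particle energy scale is calibrated on ordinary cosmic rays, so a
primary of type $a$ and energy $E$ is recorded at some $E/k_a$. For photons
the exposure at these energies is geometric, but $k_\gamma\simeq4$ on
average, reaching about 10 for particular energies and
directions~\cite{KRT}. We adopt $k_\gamma=4$ and ignore photons with
$\vartheta>60^\circ$. For nucleons we adopt $k_N=1.1$ as an allowance for
their being lighter than the calibration events. For a power law,
energy-independent fluctuations of $k_a$ about its mean can only raise the
count, since $\langle k^{-p}\rangle\geq\langle k\rangle^{-p}$ by convexity.

The three samples share the same array, so no shower may be counted twice.
We therefore assign each photon to at most one window according to its true
energy: 3--30~EeV to the hybrid search, $E_1$ to $k_\gamma E_3$ to the
surface-detector search, and higher energies to the all-particle sample.
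Nucleons are counted only in the last of these. This gives
\begin{align}
\mu(E_3)\geq{}&{\cal E}_1\left[J_\gamma(>E_1)-J_\gamma(>k_\gamma E_3)\right]
\nonumber\\
&+{\cal E}_2\left[J_\gamma(>3~\EeV)-J_\gamma(>30~\EeV)\right]\nonumber\\
&+{\cal E}_v\,J_\gamma(>k_\gamma E_3)+{\cal E}_3\,J_N(>k_NE_3).
\label{mu}
\end{align}
Define $n_a(E)=N_a(>E)/N_\gamma(>E_1)$, with $E$ in EeV. The right-hand
side of (\ref{mu}) equals ${\cal E}_1J_\gamma(>E_1)\,Q$, where
$Q=1+Q_H+Q_N+Q_\gamma$ and
\begin{align}
Q_H&=0.0389\,[n_\gamma(3)-n_\gamma(30)],\nonumber\\
Q_N&=6.78\;n_N(166\,k_N),\nonumber\\
Q_\gamma&=4.32\;n_\gamma(166\,k_\gamma).
\label{Q}
\end{align}
The coefficients are ${\cal E}_2/{\cal E}_1$, ${\cal E}_3/{\cal E}_1$ and
$({\cal E}_v-{\cal E}_1)/{\cal E}_1$. Combining (\ref{test}), (\ref{flux})
and (\ref{mu}), we obtain the joint limit
\begin{equation}
\tau_X\geq\frac{{\cal E}_1\,Q}{\ln20}\;
\frac{\bar D\,N_\gamma(>E_1)}{4\pi M_X}.
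\label{joint}
\end{equation}
Let $\tau_\gamma$ be the stronger of the two lifetime limits that follow
from (\ref{old}) for the same halo and spectrum. Then (\ref{joint}) reads
\begin{equation}
\tau_X\geq G\,\tau_\gamma,\qquad
G=Q\,\min\left\{1.033,\ \frac{1.874}{n_\gamma(20)}\right\}.
\label{gain}
\end{equation}
The two constants are the fluxes in (\ref{old}) multiplied by
${\cal E}_1/\ln20$. Both the DM density and the normalization of the
fragmentation functions have canceled from the gain $G$.

For the benchmark, $n_\gamma(E)=(40/E)^{0.9}$ and $n_N=0.4\,n_\gamma$, so
\begin{align}
Q_H&=0.0389\,(10.29-1.30)=0.35,\nonumber\\
Q_N&=6.78\times0.4\times0.255=0.69,\nonumber\\
Q_\gamma&=4.32\times0.0798=0.34.
\end{align}
Before rounding these add to $Q=2.385$, and $n_\gamma(20)=1.866$. The SHDM
photon flux must therefore obey
\begin{equation}
J_\gamma(>40~\EeV)<6.98\times10^{-5},\qquad G=2.4.
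\label{newflux}
\end{equation}
Table~\ref{t1} shows other choices of the inputs. The gain depends only
weakly on $p$ because the added windows lie on both sides of $E_1$.

The nucleon term is the largest addition. This may seem at odds
with~\cite{DMF}, where the cosmic-ray limit was found to be ten times
weaker than the photon limit. That limit, however, was imposed bin by bin
and with a smaller exposure. A bin of 0.1 in $\log_{10}E$ holds only
$1-10^{-0.09}=19\%$ of the signal above its lower edge.

\begin{table}[tb]
\caption{The terms in (\ref{Q}) and the gain (\ref{gain}) for power-law
spectra. The first row is the benchmark. In the last row, photons are
taken to be invisible in the all-particle sample.\label{t1}}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$p$&$\gamma/N$&$k_N$&$k_\gamma$&$Q_H$&$Q_N$&$Q_\gamma$&$G$\\ \hline
0.90&2.5&1.1&4&0.35&0.69&0.34&2.4\\
0.75&3&1.1&4&0.22&0.72&0.53&2.6\\
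1.00&2.5&1.1&4&0.47&0.59&0.26&2.2\\
0.90&3&1.3&10&0.35&0.50&0.15&2.0\\
0.90&3&1.3&$\infty$&0.35&0.50&0&1.9
\end{tabular}
\end{ruledtabular}
\end{table}

To turn (\ref{newflux}) into a lifetime we use the normalization of AAS,
which refers to $X\to q\bar q$ and a Navarro--Frenk--White halo of local
density $0.3~{\rm GeV/cm^3}$. They give
$J_\gamma(>10^{11.3}~\GeV)=1.6\times10^{-4}$ at the Auger site for
$M_X=1.7\times10^{16}$~GeV and $\tau_X=8.3\times10^{21}$~yr~\cite{AAS}. By
(\ref{flux}), the benchmark flux scales as
$E^{-0.9}M_X^{-0.1}\tau_X^{-1}$. Moving to 40~EeV multiplies it by 4.25,
and moving to $10^{16}$~GeV multiplies it by 1.054. At that mass,
$\tau_XJ_\gamma(>E_1)=5.95\times10^{18}~{\rm km^{-2}\,sr^{-1}}$. Dividing by
(\ref{newflux}) gives our main result,
\begin{equation}
\tau_X>8.5\times10^{22}
\left(\frac{M_X}{10^{16}~\GeV}\right)^{-0.1}{\rm yr}.
\label{main}
\end{equation}
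It runs from $4.3\times10^{30}$~s at $10^{14}$~GeV to $2.7\times10^{30}$~s
at $10^{16}$~GeV.

Table~\ref{t2} compares (\ref{main}) with the earlier bounds for identical
inputs. The AAS bound at 95\% C.L., $3.09/67{,}000$ above $10^{11.3}$~GeV, is
equivalent to $J_\gamma(>E_1)<1.96\times10^{-4}$. We improve on it by a
factor of 2.8 while giving up its optimistic photon response. With that
response ($k_\gamma=k_N=1$ and ${\cal E}_v\to{\cal E}_3$) we would have
$Q=3.71$, and the factor would be 4.4.

\begin{table}[tb]
\caption{Lower limits on $\tau_X$ at 95\% C.L., in units of $10^{22}$~yr.
All rows are evaluated with the benchmark power law and the AAS
normalization.\label{t2}}
\begin{ruledtabular}
\begin{tabular}{lccc}
$M_X/\GeV$&$10^{14}$&$10^{15}$&$10^{16}$\\ \hline
All-particle bound of AAS&4.8&3.8&3.0\\
Best photon bound, Eq.~(\ref{old})&5.6&4.5&3.6\\
Joint limit, Eq.~(\ref{main})&13.5&10.7&8.5
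\end{tabular}
\end{ruledtabular}
\end{table}

Realistic spectra, such as those of~\cite{BRW} used in~\cite{DMF}, are
curved. We now show that the improvement survives. Assume only that
\begin{gather}
n_\gamma(3)\geq\sqrt{20/3}\;n_\gamma(20),\quad n_\gamma(20)\leq2,\quad
n_\gamma(30)\leq\tfrac43,\nonumber\\
n_\gamma(k_\gamma E_3)\geq\frac{E_1}{k_\gamma E_3},\qquad
n_N(k_NE_3)\geq\frac{E_1}{3k_NE_3}.
\label{class}
\end{gather}
These conditions hold whenever $\gamma/N\leq3$ and the local index
$-d\ln N_\gamma/d\ln E$ stays between $1/2$ and 1 over the energies used,
however it varies. Put $t=n_\gamma(20)$, so that $1\leq t\leq2$. For
$k_N=1.1$ and $k_\gamma=4$, Eq.~(\ref{Q}) gives
\begin{align}
Q&\geq1+0.0389\,(2.582\,t-\tfrac43)+0.495+0.260\nonumber\\
&\geq1.703+0.100\,t .
\end{align}
The first branch of (\ref{gain}) is then at least $1.033\times1.803=1.86$.
The second is at least $1.874\,(1.703/t+0.100)$, which is smallest at
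$t=2$. Hence
\begin{equation}
G\geq1.78
\label{floor}
\end{equation}
for every spectrum that obeys (\ref{class}). If we also discard $Q_\gamma$
and set $k_N=1.3$, the same steps give $Q\geq1.367+0.100\,t$ and
$G\geq1.46$.

The curve of~\cite{DMF} provides a check on (\ref{class}). Up to slow
scaling violation, it traces $EN_\gamma(>E)/M_X$ at $x\simeq40~\EeV/M_X$.
Its fall by a factor of about 4 between $10^{13}$ and $10^{15}$~GeV
corresponds to a mean index of 0.7. It also stays above $3\times10^{30}$~s
from $10^{12.2}$ to $10^{13.8}$~GeV, that is, over
$6\times10^{-4}\alt x\alt0.025$. At our least favorable mass,
$10^{14}$~GeV, the energies $E_1$ and $4E_3$ correspond to
$x=8\times10^{-4}$ and 0.013. The first lies near the edge of this broad
maximum and the second lies further inside it, as (\ref{class}) requires.

It remains to compare with the synchrotron limits of~\cite{MP}. These were
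reported to exceed, by up to an order of magnitude, the prompt limits
derived in the same work from older photon data. We have not reproduced
those curves. We instead bound what synchrotron emission can supply.

Define $F_a(E)=EN_a(>E)/M_X$. An electron of energy $E$ has the critical
photon energy $\epsilon_c=E^2/E_B$, where
$E_B=1.5\times10^{16}~\GeV\,(\mu{\rm G}/B_\perp)$. The radiated energy is
distributed in $v=\epsilon/\epsilon_c$ as~\cite{BG}
\begin{equation}
S(v)=\frac{9\sqrt3}{8\pi}\,v\int_v^\infty K_{5/3}(z)\,dz,\qquad
\int_0^\infty S\,dv=1 .
\end{equation}
Photons near $E_1$ come from electrons with
$E\sim\sqrt{E_1E_B}\ll E_B$, so classical emission applies. These electrons
cool within about $10^{-4}(B_\perp/\mu{\rm G})^{-3/2}$~pc, and we take the
field to be uniform on that scale. While radiating an energy $dE$, an
electron emits $h(\epsilon/\epsilon_c)\,dE/\epsilon$ photons above
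$\epsilon$, where $h(u)=u\int_u^\infty S(v)\,dv/v$. Every electron born
above $E$ cools through $E$, so
\begin{equation}
F_{\rm syn}(\epsilon)=\int F_e(E)\,h(\epsilon E_B/E^2)\,d\ln E .
\end{equation}
Exchanging the order of integration shows that the kernel has a fixed area:
\begin{equation}
\int h\,d\ln E=\frac12\int_0^\infty du\int_u^\infty\frac{S(v)}{v}\,dv
=\frac12 .
\end{equation}
It follows that
\begin{equation}
F_{\rm syn}(\epsilon)\leq\tfrac12\max_EF_e(E)
\label{ceiling}
\end{equation}
for every $B_\perp$, and therefore also after averaging over the halo.

A flux bound $\Phi$ above $\epsilon$ gives the lifetime limit
$\bar DF(\epsilon)/(4\pi\epsilon\Phi)$. Among the air-shower photon searches,
$\epsilon\Phi$ is smallest at 20~EeV. By (\ref{ceiling}), a
synchrotron-only limit from these searches is thus at most $\zeta/2$ times
the peak of the prompt limit, where $\zeta=\max F_e/\max F_\gamma$. There are
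two charged pions per neutral one, and each gives about a quarter of its
energy to an electron, so $\zeta\simeq1/2$. The peak value
$4\times10^{30}$~s of~\cite{DMF} then sets a ceiling of about $10^{30}$~s.
Even $\zeta=1$ gives only $2\times10^{30}$~s, which lies below (\ref{main})
throughout our range. Moreover, synchrotron photons can only add to
(\ref{mu}). We have left them out so that our result needs no model of the
magnetic field.

Several qualifications are in order. First, the absolute scale of
(\ref{main}) inherits the halo, the normalization and the power law taken
from AAS. The middle row of Table~\ref{t2} differs from the limits quoted
in~\cite{DMF} by up to a factor of about 1.6, in either direction. This
indicates the size of the uncertainty, which affects old and new limits
alike. The statements (\ref{gain}) and (\ref{floor}) do not depend on the
normalization.

Second, this is a reanalysis of published data, and (\ref{cover}) treats the
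photon thresholds as fixed. We used the highest threshold of~\cite{SD} and
the threshold above which~\cite{Hyb} reports negligible background. The
improvement does not rely on avoiding the candidate between 20 and 40~EeV.
If one event is allowed, the proof of (\ref{cover}) goes through with
$(1+c)e^{-c}$ in place of $e^{-c}$, so that $c=4.74$. We then lower the
surface-detector threshold to 20~EeV, where the exposure is
$1.65\times10^4$, and end the hybrid window there. This gives
$Q=1.71+0.33+0.69+0.35=3.08$ and $J_\gamma(>E_1)<8.6\times10^{-5}$, still a
gain of 1.9. Using the Feldman--Cousins count 3.09 in (\ref{test}) would
weaken (\ref{main}) by 3\%.

Third, our description of the detector is approximate. As in earlier
lifetime limits, we apply photon exposures computed for an $E^{-2}$
spectrum as constants. The value of ${\cal E}_2$ is inferred; replacing it
by the smallest quoted value, 420.7, lowers $G$ by 6\%. The value
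$k_\gamma=4$ was obtained for an earlier Auger calibration, and $k_N$ is our
own allowance. The last two rows of Table~\ref{t1} show the effect of much
less favorable values, with $k_N=1.3$ also covering the 14\% uncertainty of
the energy scale~\cite{Spectrum}.

\section{Remaining reach of POEMMA}

The joint limit reduces the signal available to a space-based observatory
such as POEMMA~\cite{POEMMA}. For the benchmark spectrum, (\ref{newflux})
implies
\begin{align}
J_\gamma(>10^{11.3}~\GeV)&<1.64\times10^{-5},\nonumber\\
J_N(>10^{11.3}~\GeV)&<0.66\times10^{-5}.
\label{left}
\end{align}
These fluxes are averaged over the Auger exposure. A full-sky average is
somewhat smaller, because Auger favors the Galactic center.

AAS quote an exposure of about $10^6~\uE$ for five years of limb viewing.
Their bound allowed 46 photons in such a sample, whereas (\ref{left}) allows
16 photons and 7 nucleons. Fluorescence measurements are nearly
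calorimetric, so they avoid the factor $k_\gamma$. Consider an ideal
detector, with no background above $10^{11.3}$~GeV and equal acceptance for
both species. It surpasses (\ref{main}) on its own once its exposure
exceeds $\ln20/(2.3\times10^{-5})=1.3\times10^5~\uE$. The limb-viewing mode
could thus extend the lifetime reach by a further factor of up to about 8.
A smaller exposure would still be useful, since any empty window fixed in
advance adds a term to (\ref{mu}).

\section{Conclusions}

Three Auger null results have comparable sensitivity to hadronically
decaying SHDM. We have combined them in a single test whose confidence
level holds for any background, with nucleons included and with a reduced
detector response to photons. For $10^{14}\alt M_X/\GeV\alt10^{16}$, the
benchmark limit on the lifetime ranges from $1.35\times10^{23}$~yr to
$8.5\times10^{22}$~yr at 95\% C.L. It improves on the AAS limit by a factor
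of 2.8 and on the best present photon bound by a factor of 2.4. The latter
factor is at least 1.78 for every spectrum in the class (\ref{class}). The
benchmark limit also lies above the ceiling that we derived for
synchrotron-only constraints. To our knowledge it is the strongest limit on
hadronic decays in this mass range.

\end{document}
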